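\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{innerthm}{Theorem}
\newenvironment{thm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

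\begin{document}
\title[Rank two $p$-curvature on generic curves]{A short proof of the rank two $p$-curvature conjecture on generic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Patel, Shankar and Whang that the $p$-curvature conjecture holds in rank two on generic curves. One argument covers all genera: we apply Katz's local monodromy theorem to the jets of a degenerating family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:1}

\subsection{\unskip}
This paper gives a short proof of the main theorem of Patel--Shankar--Whang \cite{psw}. A vector bundle with connection $(V,\nabla)$ on a smooth complex curve $C$ has a model over a finitely generated ring $R\subset\C$. Reducing the model modulo a prime $p$, one obtains the $p$-curvature, which is the obstruction to having a full set of horizontal sections in characteristic $p$.

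\begin{conjecture}[Grothendieck--Katz]
A connection whose $p$-curvatures vanish for almost all $p$ becomes trivial on a finite \'etale cover.
\end{conjecture}

A curve of genus $g$ with $n$ punctures is \emph{generic} if it has a model over some $R\subset\C$ for which $\Spec R\to\cM_{g,n}$ is dominant.

\begin{theorem}[Patel--Shankar--Whang]\label{main}
Let $C$ be a generic curve of genus $g\geq0$ with $n\geq0$ punctures. Then the conjecture holds for every rank two vector bundle with connection on $C$.
\end{theorem}

The conjecture is also known for Gauss--Manin connections \cite{katz72}, for solvable monodromy \cite{andre,bost,cc}, and for rigid local systems on $\bP^1$ and their generalizations \cite{katz96,eg}. We use none of these results. Apart from the basic formalism of $p$-curvature and Cartier descent \cite[\S5]{katz70}, the only fact about $p$-curvature that we quote is the following.

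\begin{theorem}[Katz {\cite[Theorem 13.0]{katz70}}]\label{local}
A connection on a smooth complex curve whose $p$-curvatures vanish for almost all $p$ has regular singularities, and its monodromy around each puncture has finite order.
\end{theorem}

We use freely the Riemann--Hilbert correspondence \cite{del} and the standard facts about moduli of stable curves \cite{acg}.

\subsection{Representations of surface groups}
A \emph{pair of pants} in a surface is a compact embedded subsurface of genus zero with three boundary circles. The circles need not be essential. Section \ref{sect:2} proves a finiteness criterion that assumes nothing about the genus or about semisimplicity.

\begin{theorem}\label{top}
Let $\Sigma$ be an oriented surface of genus $g\geq0$ with $n\geq0$ punctures. If $\rho:\pi_1\Sigma\to\GL_2(\C)$ has finite image on every pair of pants, then it has finite image.
\end{theorem}

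\subsection{Degeneration and jets}
Sections \ref{sect:3} and \ref{sect:4} verify the hypothesis of this criterion.

\begin{theorem}\label{pants}
Let $(V,\nabla)$ be a rank two connection on a generic curve $C$, with vanishing $p$-curvatures for almost all $p$. Then its monodromy on every pair of pants $P\subset C(\C)$ is finite.
\end{theorem}

To prove this we pinch the boundary of $P$, along a family with parameter $q$. The connection has a limit at $q=0$, and the difficulty is to pass from the limit back to $q\neq0$. Our main observation is that the connection modulo $q^m$ is an ordinary algebraic connection of rank $2m$ on a punctured line. Its $p$-curvatures vanish, and its monodromy is the Taylor expansion of the monodromy of the family. Theorem \ref{local}, applied for every $m$, then shows that the boundary circles of $P$ have monodromy of finite order. A $2\times2$ matrix calculation embeds the whole monodromy group of $P$ in that of a hypergeometric equation with vanishing $p$-curvatures. Such a group is finite by a theorem of Katz \cite[\S6]{katz72}. This last theorem is quoted in \cite{psw}; we include an elementary proof in Section \ref{sect:5}.

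\subsection{Earlier work}
The proof in \cite{psw} uses Shankar's theorem \cite{shankar} that simple loops have finite monodromy, which is proved by rigid analysis on annuli. It also uses the solvable case of the conjecture, which rests on transcendence methods. In genus zero it needs a formal isomonodromy theorem as well. It concludes with fixed point arguments in the hyperbolic plane, one for $g=0$ and one for $g\geq1$. None of these ingredients appears here.

Much of our strategy is nevertheless inherited. Pinching curves to turn global monodromy into local monodromy is the method of \cite{shankar}, where it is credited to Emerton and Kisin. Degenerating to pairs of pants is the method of \cite{psw} in genus zero, and Theorems \ref{top} and \ref{pants} are variants of Theorems 1.2--1.4 there. Lemma \ref{good} is a version of the good reduction results of both papers, with a shorter proof by the rescaling used in \cite{katz70}. A first order form of our jet connection occurs in \cite[\S4]{psw}.

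In Section \ref{sect:2}, the choice of generators and the plan of combining integrality with compactness come from \cite{psw}. A remark there attributes to Esnault the suggestion to finish by discreteness. The quaternion algebra we use is standard \cite[Chapter 3]{mr}, and Whang \cite{whang} has related criteria involving ordered products. The rescaling of a basis vector in Proposition \ref{limit} is in the spirit of Ribet's lemma \cite{ribet}.

\section{Rank two representations of surface groups}\label{sect:2}

We prove a criterion for a matrix group to be finite and deduce Theorem \ref{top}. We then prove Theorem \ref{main}, granting Theorem \ref{pants}.

\subsection{A finiteness criterion}
An \emph{ordered product} of $M_1,\dots,M_m$ is a product $M_{i_1}\cdots M_{i_k}$ with $i_1<\dots<i_k$. An algebraic number is \emph{totally positive} if all its conjugates are real and positive.

\begin{lemma}\label{finite}
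Let $M_1,\dots,M_m\in\GL_2(\C)$. Suppose that all their ordered products have finite order, and that $\beta=2-\tr[u,v]$ is totally positive for two of the matrices, $u$ and $v$. Then the group $\Gamma$ generated by the $M_i$ is finite.
\end{lemma}

\begin{proof}
After scaling the $M_i$ by roots of unity, we may assume that they lie in $\SL_2(\C)$. The traces of the ordered products are of the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. So they lie in the ring of integers $\fo$ of a totally real number field. Put $t_i=\tr M_i$ and $t_{ij}=\tr M_iM_j$. The Cayley--Hamilton identities
\[
M_i^2=t_iM_i-1,\qquad M_jM_i=-M_iM_j+t_iM_j+t_jM_i+t_{ij}-t_it_j
\]
show that the $\fo$-span of the ordered products (including $1$) is a ring. This ring contains $\Gamma$, and all its elements have trace in $\fo$.

Put $I=2u-\tr u$ and $J=uv-vu$. Then $\det J=\det([u,v]-1)=\beta$. The number $\alpha=\det I=4-(\tr u)^2$ is also totally positive, since $u$ has finite order and is not scalar. The matrices $I,J,IJ$ have trace zero, so $I^2=-\alpha$, $J^2=-\beta$ and $IJ=-JI$. Hence $1,I,J,IJ$ is a basis of $\Mat_2(\C)$.

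Write $\gamma\in\Gamma$ as $c_0+c_1I+c_2J+c_3IJ$. Taking the traces of $\gamma,\gamma I,\gamma J,\gamma IJ$ shows that $2\alpha\beta c_k\in\fo$ for each $k$. Moreover
\[
1=\det\gamma=c_0^2+\alpha c_1^2+\beta c_2^2+\alpha\beta c_3^2,
\]
which bounds all conjugates of all the $c_k$ independently of $\gamma$. Only finitely many elements of $(2\alpha\beta)^{-1}\fo$ satisfy such bounds.
\end{proof}

\subsection{Proofs of Theorems \ref{top} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{top}]
Every simple closed curve is a boundary circle of a pair of pants: remove a disc from an annular neighbourhood. So simple closed curves have monodromy of finite order.

Removing a point if necessary, assume $n\geq1$. Then $\Sigma$ is the interior of a disc with $m=2g+n-1$ bands attached. We take the two ends $i,i'$ of the $i$th band to occur around the disc in the order
\[
1,2,1',2',\quad\dots,\quad 2g-1,2g,(2g-1)',(2g)',\quad 2g+1,(2g+1)',\quad\dots,\quad m,m'.
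\]
Let $\gamma_i$ be the loop that leaves the disc at $i$ and returns at $i'$. These loops generate $\pi_1\Sigma$. Put $M_i=\rho(\gamma_i)$.

An ordered product $\gamma_{i_1}\cdots\gamma_{i_k}$ is represented by the cores of its bands together with chords from $i_1'$ to $i_2$, \dots, from $i_k'$ to $i_1$. Each chord joins two neighbours among the $2k$ ends in use, so the chords are disjoint and the curve is simple. Thus all ordered products of the $M_i$ have finite order. If the $M_i$ commute, we are done.

Otherwise choose $[M_i,M_j]\neq1$. The disc and the bands $i,j$ form either a pair of pants, or a one-holed torus whose boundary is freely homotopic to $[\gamma_i,\gamma_j]^{\pm1}$. In both cases $[M_i,M_j]$ has finite order. So $2-\tr[M_i,M_j]=2-\zeta-\zeta^{-1}$ for a root of unity $\zeta\neq1$. This number is totally positive, and Lemma \ref{finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
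The monodromy is finite by Theorems \ref{top} and \ref{pants}. On the corresponding finite \'etale cover, the connection has trivial monodromy and, by Theorem \ref{local}, regular singularities. It is therefore trivial.
\end{proof}

\section{Good reduction and jets}\label{sect:3}

\subsection{Notation}
Consider a rank $r$ connection on a curve over a field of characteristic zero. Let $K$ be the function field, $x\in K$ a nonconstant function, and $D=d/dx$. In a basis over $K$, horizontal sections satisfy a system $DY=AY$. Then $D^jY=A_jY$, where
\[
A_1=A,\qquad A_{j+1}=DA_j+A_jA .
\]
On a model where $x$ is an \'etale coordinate we have $D^p\equiv0\bmod p$, and the $p$-curvature is given up to sign by $A_p$. So its vanishing for almost all $p$ is equivalent to the following condition.
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{There is a finitely generated ring $\Lambda\subset K$ such that}\\
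A_p\in p\Mat_r(\Lambda)\text{ for almost all $p$.}
\end{gathered}
\end{equation}
Since $p$-curvature is intrinsic, \eqref{star} does not depend on $x$ or on the basis. It is preserved by base change and passes to subconnections.

Let $\Pi=\pi_1(\bP^1\setminus\{0,1,\infty\})$. Call a complex representation of $\Pi$ \emph{admissible} if, over some dense Zariski open subset of $\bP^1\setminus\{0,1,\infty\}$, it is the monodromy of a connection satisfying \eqref{star}. Theorem \ref{local} and the Riemann--Hilbert correspondence give two properties.
\begin{enumerate}
\item[(A1)] In an admissible representation, the loops around $0,1,\infty$ have finite order.
\item[(A2)] A subrepresentation of an admissible representation is admissible.
\end{enumerate}

\subsection{Setting}\label{setting}
Let $B$ be a smooth connected complex algebraic curve, with a local parameter $q$ at a point $0$. Let $\cX\to B$ be a family of stable marked curves, smooth over $B\setminus0$. Suppose that $X_0$ has a component $E\cong\bP^1$ that carries no marked point and meets the other components exactly at $0,1,\infty$. Removing small discs around these three nodes gives a pair of pants $P_0\subset E$. The family is smooth along $P_0$, so $P_0$ deforms to a pair of pants $P_q\subset X_q$ for small $q$.

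Let $(V,\nabla)$ be a rank two bundle with relative connection on the family of punctured curves over $B\setminus0$. Assume that it satisfies \eqref{star} on the generic fibre.

Let $K=\C(\cX)$, and let $\Oo\subset K$ be the local ring at the generic point of $E$. It is a discrete valuation ring with uniformizer $q$. Lift the coordinate of $E$ to $x\in\Oo$. Then $(x,q)$ are \'etale coordinates at the generic point of $E$, so $D=\partial/\partial x$ preserves $\Oo$. We have
\[
\Oo/q^m=\C(x)[q]/q^m,
\]
with $D$ acting on the coefficients. Spreading out an affine neighbourhood of that generic point shows that any finite subset of $\Oo$ lies in a finitely generated $D$-stable subring of $\Oo$.

\subsection{The limit and its jets}

\begin{lemma}\label{good}
After replacing $B$ by a double cover branched at $0$, there is a basis of $V$ over $K$ in which $A\in\Mat_2(\Oo)$ and \eqref{star} holds with $\Lambda\subset\Oo$.
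\end{lemma}

\begin{proof}
By the cyclic vector theorem, the system is equivalent to an equation $D^2y=f_1Dy+f_2y$. After passing to the double cover, $\ord f_1$ and $\ord f_2$ are even or infinite. Put
\[
e=\max(0,-\ord f_1,-\tfrac12\ord f_2),\qquad \epsilon=q^e.
\]
For $Y=(y,\epsilon Dy)^{t}$ we have
\[
A=\epsilon^{-1}H,\qquad H=\begin{pmatrix}0&1\\ \epsilon^2f_2&\epsilon f_1\end{pmatrix}\in\Mat_2(\Oo).
\]
Choose a finitely generated $D$-stable ring $\Lambda\subset\Oo$ containing $q$ and the entries of $H$, and large enough that \eqref{star} holds with $\Lambda[1/q]$. The matrices $H_j=\epsilon^jA_j$ satisfy
\begin{equation}\label{rec}
H_1=H,\qquad H_{j+1}=\epsilon DH_j+H_jH,
\end{equation}
so they have entries in $\Lambda$. The noetherian ring $\Lambda/q\Lambda$ has no $p$-torsion for almost all $p$. For such $p$ we can cancel powers of $q$ one at a time, to get $\Lambda\cap p\Lambda[1/q]=p\Lambda$. Hence $H_p\in p\Mat_2(\Lambda)$ for almost all $p$. It remains to show that $e=0$.

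Suppose that $e>0$, and use a bar for images in $\Oo/q=\C(x)$. By \eqref{rec}, $\bar H^p=\bar H_p\in p\Mat_2(\bar\Lambda)$. So $\bar H$ is nilpotent modulo each maximal ideal of $\bar\Lambda$ of large residue characteristic. These ideals have zero intersection, because $\bar\Lambda$ is a finitely generated domain of characteristic zero. Thus $\tr\bar H=\det\bar H=0$. But $\epsilon f_1$ or $\epsilon^2f_2$ is a unit, by the choice of $e$.
\end{proof}

From now on we make this base change and use this basis. Write $\C\{q\}$ for the ring of convergent power series.

\begin{proposition}\label{jets}
There is a representation $\sigma:\Pi\to\GL_2(\C\{q\})$ such that:
\begin{enumerate}
\item for small $q\neq0$, its value at $q$ is the monodromy of $(V,\nabla)$ on $P_q$;
\item for every $m\geq1$, the action of $\Pi$ on $(\C\{q\}/q^m)^2$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
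Choose a finite set $F\subset E$, containing the nodes, such that near $E\setminus F$ the functions $(x,q)$ are local coordinates, $A$ is regular, and our basis is a basis of $V$ wherever $q\neq0$. Let $Q$ be the complement in $E$ of small disjoint open discs around the points of $F$. For a small disc $\Delta$, the coordinates embed $Q\times\Delta$ in $\cX$, and $A$ is holomorphic there. Solutions of $DY=AY$ depend holomorphically on $q$, so their monodromy is a representation $\sigma:\pi_1Q\to\GL_2(\C\{q\})$.

The boundary circles of $Q\times\{q\}$ that do not come from nodes bound discs in $X_q$ without marked points. Filling in these discs gives $P_q$. For $q\neq0$ the connection is regular on $P_q$, so these circles have trivial monodromy. Hence $\sigma$ factors through $\Pi$, and (1) holds.

Now regard $DY=AY$ as a system on $(\Oo/q^m)^2\cong\C(x)^{2m}$. This is a connection of rank $2m$ on $E\setminus F$. If $Y$ is a local fundamental matrix of the original system, then the columns of $Y,qY,\dots,q^{m-1}Y$ modulo $q^m$ form a basis of its solutions. So its monodromy is $\sigma\bmod q^m$. Its $p$th iterated matrix is that of multiplication by $A_p\bmod q^m$. By Lemma \ref{good} it satisfies \eqref{star}, with the subring of $\C(x)$ generated by the first $m$ Taylor coefficients of the generators of $\Lambda$.
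\end{proof}

\section{Proof of Theorem \ref{pants}}\label{sect:4}

\subsection{Near the nodal fibre}
We need the case $(g,n)=(0,3)$ of Theorem \ref{main}, for which see Section \ref{sect:5}.

\begin{theorem}[Katz]\label{hyp}
A two-dimensional admissible representation has finite image.
\end{theorem}

\begin{proposition}\label{limit}
In the setting of \S\ref{setting}, the monodromy on $P_q$ is finite for all small $q\neq0$.
\end{proposition}

\begin{proof}
We show that $\sigma(\Pi)$ is finite. It is generated by two matrices $a,b$ such that $a$, $b$ and $ab$ are the monodromies of the three boundary circles. Let $d$ be one of these three matrices. By (A1) and Proposition \ref{jets}, $d$ has finite order modulo each $q^m$. Let $N$ be its order modulo $q$. Then $d^N\bmod q^m$ is unipotent and of finite order, hence trivial. As $m$ is arbitrary, $d^N=1$. In particular $\tr d$ and $\det d$ are constants.

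If $a$ and $b$ commute, we are done. Otherwise $a$ has two distinct constant eigenvalues, and in a suitable basis $e_1,e_2$ of $\C\{q\}^2$ we have
\[
a=\begin{pmatrix}\alpha_1&0\\0&\alpha_2\end{pmatrix},\qquad b=\begin{pmatrix}u&v\\w&z\end{pmatrix},\qquad v\neq0 .
\]
Since $\tr b$ and $\tr ab$ are constant, so are $u$ and $z$. Since $\det b$ is constant, so is $vw$. The formulas
\[
b(ve_1)=u\cdot ve_1+(vw)\cdot e_2,\qquad be_2=ve_1+z\cdot e_2
\]
now show that the two-dimensional \emph{complex} vector space $W=\C\,ve_1\oplus\C\,e_2$ is stable under $\Pi$. For $m>\ord v$ it embeds in $(\C\{q\}/q^m)^2$, so it is admissible by (A2). By Theorem \ref{hyp}, $\Pi$ acts on $W$ through a finite group. Finally $\sigma(\Pi)$ acts faithfully on $W$, because $W$ contains a basis over the fraction field of $\C\{q\}$.
\end{proof}

\subsection{Reaching the nodal fibre}

\begin{lemma}\label{baire}
Let $\rho_t$ be a family of representations of a finitely generated group, parametrized by a connected complex manifold and locally holomorphic up to conjugation. If $\rho_t$ has finite image on a nonempty open set, then it has finite image for all $t$.
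\end{lemma}

\begin{proof}
The group has countably many subgroups of finite index. For each of them, the set of $t$ at which it acts trivially is a closed analytic subset. By Baire's theorem one of these subsets has an interior point, and is therefore the whole manifold.
\end{proof}

\begin{thm}{\ref{pants}}
Let $(V,\nabla)$ be a rank two connection on a generic curve $C$, with vanishing $p$-curvatures for almost all $p$. Then its monodromy on every pair of pants $P\subset C(\C)$ is finite.
\end{thm}

\begin{proof}
We may add punctures outside $P$. The curve stays generic if each new puncture avoids a suitable countable set. So assume that each component of the complement of $P$ has at least two punctures, and that $n>2g+2$. Then $\cM=\cM_{g,n,\C}$ is a smooth variety and a fine moduli space. Write $\Sigma=C(\C)$.

\emph{The family.} Spread the data out over $R\subset\C$. After localizing $R$, the map $\Spec(R\otimes\C)\to\cM$ is smooth. Cut by hypersurfaces through the point $s$ given by the inclusion $R\subset\C$. This gives a smooth connected variety $S\ni s$, \'etale over $\cM$, carrying a family of curves with connection whose fibre at $s$ is $(C,V,\nabla)$. Choose a dense Zariski open set $\cM^\circ\subset\cM$ over which $S$ is finite.

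Over the universal cover $\tilde S$, the fibres are identified with $\Sigma$ up to isotopy. We obtain representations $\rho_t$ of $\pi_1P$ for $t\in\tilde S$, and a map from $\tilde S$ to the Teichm\"uller space $\cT$ of $\Sigma$. This map is a covering over the preimage $\cT^\circ$ of $\cM^\circ$. As $\cT^\circ$ is the complement of a proper analytic subset, it is connected, so the covering is surjective. By Lemma \ref{baire}, it suffices to find a nonempty open set $\Omega\subset\tilde S$ on which $\rho_t$ has finite image.

\emph{The open set.} Collapse each boundary circle of $P$ to a point. Thanks to the added punctures, the result is the topological type of a stable marked curve $X_0$, in which $P$ has become a component $E$ as in \S\ref{setting}. Let $Z$ be an \'etale chart of $\overline\cM_{g,n}$ at $X_0$. Let $U\subset Z$ be a small ball, in algebraic local coordinates, centred at the point $0$ corresponding to $X_0$.

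The fibres $X_z$ for $z\in U$ contain a continuous family of pairs of pants $P_z$. When $X_z$ is smooth, it has a marking by $\Sigma$ that takes $P$ to $P_z$. Choose such markings continuously on a smaller ball $U'\subset U$ lying over $\cM^\circ$. This gives an open map $U'\to\cT^\circ$, which lifts to $\tilde S$. Let $\Omega$ be the image of the lift.

\emph{The degeneration.} Let $t\in\Omega$ come from $z\in U'$, and let $\bar t$ be its image in $S$. The line through $0$ and $z$ meets $U$ in a disc, which is part of an irreducible algebraic curve $Z_1\subset Z$. The part $Z_1^\circ$ of this curve lying over $\cM^\circ$ has finite complement. So we can join $z$ to $0$ by a path in the disc that lies in $Z_1^\circ$ except at its endpoint.

Let $B$ be the normalization of $Z_1$ in the component of $Z_1^\circ\times_{\cM}S$ through $(z,\bar t)$. The path lifts to $B$, starting at $(z,\bar t)$ and ending at a point above $0$, which we again call $0$. Delete the other points of $B$ that do not lie over $\cM^\circ$. Pulling back the stable family from $Z$ and the connection from $S$ puts us in the setting of \S\ref{setting}.

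By Proposition \ref{limit}, the monodromy on the pair of pants is finite at all points of $B\setminus0$ near $0$. Lemma \ref{baire}, applied on the universal cover of $B\setminus0$, carries this back along the path. Hence $\rho_t$ has finite image.
\end{proof}

\section{The hypergeometric case}\label{sect:5}

This section is not new. Step 1 below reduces Theorem \ref{hyp} to the hypergeometric equation, at which point one may quote \cite[\S6]{katz72}. Steps 2 and 3 give instead the classical interlacing argument; compare \cite{katz72} and \cite[\S4]{bh}.

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $a$, $b$ and $c=ab$ be the monodromies around $0$, around $1$, and around a large circle. They have finite order by (A1). We may assume that $a$ and $b$ do not commute. Then each of $a,b,c$ has distinct eigenvalues, and there is at most one invariant line.

\emph{Step 1: the equation.} Near each of $0,1,\infty$, the associated regular singular connection is a sum of two connections of rank one. Extend it to a logarithmic connection $\cE$ on $\bP^1$ compatibly with these decompositions. Multiplying one summand at $0$ by $x$ lowers $\deg\cE$ by one. If that summand is the invariant line subbundle, its degree also drops by one. We can therefore arrange that $\deg\cE$ is odd and that any invariant line subbundle has degree less than $\frac12\deg\cE$.

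Write $\cE=\Oo_{\bP^1}(k)\oplus\Oo_{\bP^1}(l)$ with $k>l$. The first summand is not invariant, so the connection induces a nonzero linear map
\[
\Oo_{\bP^1}(k)\to\Oo_{\bP^1}(l)\otimes\Omega^1(\log\{0,1,\infty\})\cong\Oo_{\bP^1}(l+1).
\]
This map must be an isomorphism. So a generator of $\Oo_{\bP^1}(k)$ over the affine line satisfies a second order Fuchsian equation singular only at $0,1,\infty$. Its monodromy is the dual of our representation, and its exponents are rational.

Dualizing and twisting by a rational power of $x-1$ affect neither admissibility nor finiteness. So we may assume that our representation is the monodromy of such an equation, and that one exponent at $1$ is zero. By Riemann's theorem that the exponents determine the equation, it is
\[
\varphi(\theta)y=x\,\psi(\theta)y,\qquad \theta=x\tfrac{d}{dx},
\]
where $\varphi(T)=(T-r_1)(T-r_2)$ and $\psi(T)=(T-s_1)(T-s_2)$ with $r_i,s_j\in\Q$. The eigenvalues of $a$ are $\alpha_i=e^{2\pi\sqrt{-1}r_i}$, those of $c$ are $\beta_j=e^{2\pi\sqrt{-1}s_j}$, and $b$ has the eigenvalue $1$.

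\emph{Step 2: interlacing.} For large $p$, Cartier's theorem says that the solutions in $\F_p(x)$ form a space of dimension two over $\F_p(x^p)$. Write $y=\sum_{k=0}^{p-1}u_kx^k$ with $u_k\in\F_p(x^p)$, and set $u_{k+p}=x^{-p}u_k$. The equation becomes
\[
\varphi(k)u_k=\psi(k-1)u_{k-1}\qquad(k\in\Z).
\]
Let $k_1<k_2$ be any two consecutive integer zeros of $\varphi$ modulo $p$. A solution is determined by $u_{k_1}$ and $u_{k_2}$. If $\psi$ had no zero in $[k_1,k_2)$, descending from $k_2$ would force $u_{k_1}=0$, and the dimension would be at most one. So each of the two half-open arcs into which $r_1,r_2$ divide $\Z/p$ contains exactly one $s_j$.

Let $N$ be a common denominator of the $r_i$ and $s_j$, and let $h$ be prime to $N$. By Dirichlet's theorem there are arbitrarily large primes with $ph\equiv-1\bmod N$. For $r\in\frac1N\Z$, the integer $r(1+ph)$ represents $r$ modulo $p$. So the embedding $k\mapsto k/p$ of $\Z/p$ in $\R/\Z$ sends $r$ to $hr+r/p$.

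Suppose that some $r_i-s_j$ is an integer, say $r_1-s_1$. Since $\det b\neq1$, the numbers $r_1,r_2,s_2$ are distinct modulo $\Z$. Take $h=\pm1$ and $p$ large. The arc containing $s_1$ is determined by whether $s_1\geq r_1$, and does not depend on $h$. The arc containing $s_2$ changes with the sign of $h$. For one sign the two arcs coincide, a contradiction.

Thus $r_1,r_2,s_1,s_2$ are distinct modulo $\Z$. Letting $p\to\infty$, we find that $hr_1,hr_2$ separate $hs_1,hs_2$ in $\R/\Z$. Equivalently,
\begin{equation}\label{sign}
\prod_{i,j}\sin\pi h(r_i-s_j)<0\qquad\text{for all $h$ prime to $N$.}
\end{equation}

\emph{Step 3: finiteness.} Write $a=\diag(\alpha_1,\alpha_2)$ and $c=\left(\begin{smallmatrix}u&v\\w&z\end{smallmatrix}\right)$. As $c-a=a(b-1)$ is singular, $vw=(u-\alpha_1)(z-\alpha_2)$. It follows that
\[
\det(ac-ca)=(\alpha_1-\alpha_2)^2vw=-\det(c-\alpha_1)\det(c-\alpha_2).
\]
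Dividing by $\det(ac)$ and using $\tr[a,b]=\tr[a,c]$, we get
\[
2-\tr[a,b]=-\frac{\prod_{i,j}(\alpha_i-\beta_j)}{\alpha_1\alpha_2\beta_1\beta_2}=-16\prod_{i,j}\sin\pi(r_i-s_j).
\]
The conjugates of this number are obtained by multiplying all the $r_i,s_j$ by some $h$ prime to $N$. It is totally positive by \eqref{sign}, and Lemma \ref{finite} applied to $a,b$ finishes the proof.
\end{proof}

\begin{thebibliography}{ACG11}

\bibitem[And04]{andre} Y.~Andr\'e, \emph{Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork}, Geometric aspects of Dwork theory, de Gruyter, 2004, 55--112.

\bibitem[ACG11]{acg} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Grundlehren 268, Springer, 2011.

\bibitem[BH89]{bh} F.~Beukers, G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.

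\bibitem[Bos01]{bost} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem[CC85]{cc} D.~V.~Chudnovsky, G.~V.~Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. 1135, Springer, 1985, 52--100.

\bibitem[Del70]{del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[EG26]{eg} H.~Esnault, M.~Groechenig, \emph{The Grothendieck--Katz conjecture for privileged local systems}, arXiv:2606.16873.

\bibitem[Kat70]{katz70} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Kat72]{katz72} N.~M.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

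\bibitem[Kat96]{katz96} N.~M.~Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.

\bibitem[MR03]{mr} C.~Maclachlan, A.~W.~Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Graduate Texts in Math. 219, Springer, 2003.

\bibitem[PSW18]{psw} A.~Patel, A.~N.~Shankar, J.~P.~Whang, \emph{The rank two $p$-curvature conjecture on generic curves}, arXiv:1811.04538.

\bibitem[Rib76]{ribet} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976), 151--162.

\bibitem[Sha18]{shankar} A.~N.~Shankar, \emph{The $p$-curvature conjecture and monodromy around simple closed loops}, Duke Math. J. 167 (2018); arXiv:1610.05674.

\bibitem[Wha23]{whang} J.~P.~Whang, \emph{Short words of infinite order}, arXiv:2309.04083.

\end{thebibliography}
\end{document}
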